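\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hprob}{\widehat{\mathbb{P}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titlelabel{\thetitle.\quad}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\itshape}{\thesubsubsection.}{.3em}{}[.]

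\begin{document}

\title{Environment viewed from the particle for ballistic RWRE:\\ a short proof via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a uniformly elliptic random walk in an i.i.d.\ environment on $\Z^d$, $d\ge2$, satisfying condition $(T)$. Berger, Cohen and Rosenthal for $d\ge4$, and Peretz for $d=2,3$, showed that the environment viewed from the particle has an invariant measure equivalent to the static one, and that its density is the prefactor in an almost sure local limit theorem. We give a short proof of this theorem in all dimensions $d\geq 2$. An entropy inequality at the first regeneration time replaces the multiscale analysis of the heat kernel, and the only input from the theory of RWRE is the regeneration structure with its tail bounds. The proof also gives polynomial rates of convergence.
\newline
MSC 2020 \emph{subject classifications.} 60K37, 60F15.
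\end{abstract}

\section{Introduction}

\subsection{Background}
A random walk in a random environment (RWRE) is a Markov chain whose transition probabilities are themselves drawn at random. Let $M_1$ be the set of probability vectors indexed by $\mathcal E_d=\{\pm e_1,\dots,\pm e_d\}$, and let $\Omega=M_1^{\Z^d}$. In the environment $\omega\in\Omega$, the walk $(X_n)$ jumps from $x$ to $x+e$ with probability $\omega(x,e)$. Its law when started at $z$ is the quenched law $P^z_\omega$. If $\omega$ has law $P$, with expectation $E$, then the joint law of $\omega$ and the walk is the annealed law $\prob^z$. The corresponding expectations are $E^z_\omega$ and $\E^z$, and we omit the superscript when $z=0$.

\subsubsection{Ballisticity}
We make two standing assumptions:
\begin{itemize}
\item $P$ is i.i.d., that is, the vectors $\omega(x,\cdot)$, $x\in\Z^d$, are independent and have a common law.
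\item $P$ is uniformly elliptic, that is, for some $\kappa>0$ almost surely $\omega(x,e)\ge\kappa$ for all $x$ and $e$.
\end{itemize}
The walk is ballistic if $X_n/n$ converges almost surely to a non-zero constant. Sznitman \cite{Sz01,Sz02} proved that the following condition is sufficient for this; see \cite{GR} for its equivalent forms.

\begin{definition}
Condition $(T)$ holds in direction $u_0\in S^{d-1}$ if for each $u$ in a neighborhood of $u_0$ there are $C,c>0$ such that, for all $L>0$,
\[
\prob\big(\langle X_n,u\rangle\text{ enters }(-\infty,-L]\text{ before }[L,\infty)\big)\le Ce^{-cL}.
\]
\end{definition}

\subsubsection{Environment viewed from the particle}
Write $\sigma_x\omega=\omega(x+\cdot)$. The process $\overline\omega_n=\sigma_{X_n}\omega$ is a Markov chain on $\Omega$ with kernel
\[
\mathcal Rg(\omega)=\sum_{e\in\mathcal E_d}\omega(0,e)\,g(\sigma_e\omega).
\]
A probability measure $Q$ is invariant if $\int\mathcal Rg\,dQ=\int g\,dQ$ for all bounded continuous $g$. An invariant measure equivalent to $P$ makes ergodic theory available in $P$-almost every environment \cite{Ko}.

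Bolthausen and Sznitman \cite{BS} found such a measure for certain ballistic walks at low disorder in $d\ge4$, and Rassoul-Agha \cite{RA} obtained equivalence on half-spaces. Berger, Cohen and Rosenthal \cite{BCR} treated all walks satisfying $(T)$ in $d\ge4$, and proved a local limit theorem with $dQ/dP$ as a prefactor. They expected that no such measure exists in $d=2$. Peretz \cite{Pe} showed that both results do hold in $d=2$ and $d=3$.

\subsection{Main results}
We give a new proof of \cite[Theorem 1.5]{Pe}, which is the first part of the following statement.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $P$ be i.i.d., uniformly elliptic and satisfy condition $(T)$. Then exactly one invariant probability measure $Q$ is equivalent to $P$, and for $P$-almost every $\omega$,
\begin{equation}\label{eq:llt}
\Delta_n(\omega):=\sum_{x\in\Z^d}\Big|P_\omega(X_n=x)-\prob(X_n=x)\frac{dQ}{dP}(\sigma_x\omega)\Big|\xrightarrow[n\to\infty]{}0 .
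\end{equation}
Moreover, there is $\delta=\delta(d)>0$ such that $\Delta_n=O(n^{-\delta})$ almost surely, and the annealed law of $\overline\omega_n$ is within $O(n^{-\delta})$ of $Q$ in total variation.
\end{theorem}

\begin{remark}
The rates are a by-product, and we have not optimized $\delta$. The paper \cite{Pe} also contains tail estimates for $dQ/dP$ and for regeneration times in $d=3$. These are separate results, which we neither use nor reprove.
\end{remark}

\subsection{Remarks on the proofs and structure of the paper}
The proof in \cite{Pe} feeds an intersection bound into a three-stage concentration argument for exit distributions, which includes an induction on the size of boxes. It then relies on \cite{BCR} to pass to fixed times, to descend by a second induction to boxes of bounded size, to construct $Q$, and to derive \eqref{eq:llt}.

We compare the quenched and annealed laws on one scale only, slightly below the diffusive one, where a variance bound is enough. All smaller scales are handled at once by Proposition \ref{prop:regular}. It says that moving the starting point by $y$ changes the quenched law of $X_N$ by at most $|y|N^{-1/2+o(1)}$ in mean total variation. Let $\Pi$ be the transition matrix of the walk in $\omega$, and let $p_n$ and $\bar p_n$ be the quenched and annealed laws of $X_n$. For $N=n+m$, with $m$ a power of $N$ slightly less than one, we obtain
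\[
p_N(x)=(p_n\Pi^m)(x)\approx(\bar p_n\Pi^m)(x)\approx\bar p_N(x)\sum_z\Pi^m(z,x).
\]
The left side does not depend on $m$. Hence the column sums of $\Pi^m$ form a Cauchy sequence, and their limit is $dQ/dP$.

Several ingredients come from earlier work. The entropy argument for Proposition \ref{prop:regular} is that of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}, a quantitative form of an argument of Avez. It needs a stationary environment, which is the object we are trying to construct. We get around this by applying it to the walk conditioned not to backtrack and then removing the conditioning. The reduction of a variance to intersections follows Bolthausen and Sznitman \cite{BS} and Rassoul-Agha and Sepp\"al\"ainen \cite{RAS}. Intersection bounds of order $N^{1/2+o(1)}$ are known from \cite{RAS,BZ,Pe}, and separating two walks scale by scale is an idea from \cite{BZ}. The annealed estimate in Lemma \ref{lem:annealed} is a variant of those in \cite{Be,BCR}. Everything we need from these papers is proved here.

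Section \ref{sec:prelim} collects the facts about regeneration times. Section \ref{sec:inter} contains the variance bound, and Section \ref{sec:heat} the entropy argument. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. We use the following conventions:
\begin{itemize}
\item $N$ is a large integer, $\epsilon\in(0,1/10)$ is arbitrary, and $R=\lceil N^\epsilon\rceil$. Constants $c,C$ may depend on $P$ and $\epsilon$, but exponents of $R$ never depend on $\epsilon$.
\item $A\lesssim B$ means that for every $\epsilon$ there is $C$ with $A\le CN^\epsilon B$. Thus $A\le CR^kB$ for all $\epsilon$ implies $A\lesssim B$. As in \cite{BCR,Pe}, $N^{-\xi(1)}$ denotes a quantity that decays faster than every power of $N$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the $\ell^1$ norm on $\R^d$ and $B(z,r)=\{x\in\Z^d:|x-z|\le r\}$. A site $x$ is even if $|x|$ is even, and
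\[
\Lambda=\{(t,x)\in\Z\times\Z^d: t+|x|\text{ is even}\}.
\]
Measures on $\Z^d$ are row vectors with $\ell^1$ norm $\norm{\cdot}$, so that $\norm{\mu\Pi}\le\norm\mu$. In this notation $p_n=\delta_0\Pi^n$ and $\bar p_n=Ep_n$.

The \emph{level} of $x$ is $\ell(x)=\langle x,e_1\rangle$, and $T_k$ is the first time the walk is on level $k$. Let $D$ be the set of paths that never go below their initial level. A time $t\ge1$ is a \emph{regeneration time} if $\ell(X_i)<\ell(X_t)\le\ell(X_j)$ whenever $i<t\le j$. We list these times as $\tau_1<\tau_2<\cdots$ and put $\tau_0=0$.

Under $(T)$ the walk has a velocity $v\neq0$, and $(T)$ holds in every direction $u$ with $\langle u,v\rangle>0$ \cite{Sz01,Sz02}. After permuting and reflecting coordinates, we may therefore assume that it holds in direction $e_1$. The next theorem is all that we take from the theory of RWRE.

\begin{theorem}[Sznitman and Zerner \cite{SZ}, Sznitman \cite{Sz01,Sz02}]\label{thm:regen}
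Let $d\ge2$, and let $P$ be i.i.d., uniformly elliptic and satisfy $(T)$ in direction $e_1$.
\begin{enumerate}
\item[(i)] $\prob(D)>0$, and almost surely there are infinitely many regeneration times. Under $\hprob:=\prob(\cdot\mid D)$ the pieces $(X_{\tau_j+s}-X_{\tau_j})_{0\le s\le\tau_{j+1}-\tau_j}$, $j\ge0$, are i.i.d. Under $\prob$ the pieces with $j\ge1$ are i.i.d.\ with the same law. The velocity is $v=\hE X_{\tau_1}/\hE\tau_1$.
\item[(ii)] $\E\tau_1^p<\infty$ for every $p$.
\item[(iii)] There are $C,c_1>0$ such that $\prob(T_{-k}<\infty)\le Ce^{-c_1k}$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

Part (iii) follows from the exponential moment of $\max_{n\le\tau_1}|X_n|$, which is one of the formulations of $(T)$ in \cite{Sz01}. Put $\beta_z=P^z_\omega(D)$. Forcing $q$ steps in direction $e_1$ gives
\begin{equation}\label{eq:force}
\beta_z\ge\kappa^q\,P_\omega^{z+qe_1}(T_{\ell(z)-1}=\infty).
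\end{equation}
By (iii), $P(\beta_z=0)\le Ce^{-c_1q}$ for every $q$, so $\beta_z>0$ almost surely. We will use the renewal property in the following form.

\begin{lemma}\label{lem:restart}
Let $S$ be a finite stopping time, and let $\tau$ be the first regeneration time strictly after $S$.
\begin{enumerate}
\item[(a)] Given $\omega$, $\tau$ and $X_0,\dots,X_\tau$, the path $(X_{\tau+s})_{s\ge0}$ has law $P_\omega^{X_\tau}(\cdot\mid D)$.
\item[(b)] Under $\prob$, the pair formed by $(X_{\tau+s}-X_\tau)_{s\geq0}$ and the restriction of $\sigma_{X_\tau}\omega$ to the non-negative levels is independent of $\tau$, of $X_0,\dots,X_\tau$ and of the environment below level $\ell(X_\tau)$, taken together. Its law is that of the path and the restricted environment under $\hprob$.
\end{enumerate}
Both statements also hold under $\hprob$.
\end{lemma}

\begin{proof}
Once $t$ is a regeneration time, the path up to time $t$ decides which earlier times are regeneration times, and whether $D$ occurs. So if $\gamma$ is a path of length $t$ that ends at $z$ and is compatible with $\tau=t$, then for any set $A$ of paths
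\[
P_\omega\big(\tau=t,\ (X_s)_{s\le t}=\gamma,\ (X_{t+s})_{s\ge0}\in A\big)=P_\omega\big((X_s)_{s\le t}=\gamma\big)\,P^z_\omega(A\cap D).
\]
This is (a). The first factor depends only on the levels below $\ell(z)$, and the second only on the remaining levels, which gives (b). Conditioning on $D$ only restricts $\gamma$.
\end{proof}

We call a path \emph{regular} if
\begin{align}
\tau_j-\tau_{j-1}&\le R &&\text{for }1\le j\le N+1,\label{eq:R1}\\
|X_j-X_i-(j-i)v|&\le R\sqrt{j-i} &&\text{for }0\le i\le j\le N,\label{eq:R2}
\end{align}
and we write $\A=\A_N$ for the set of regular paths. On a regular path, every time $t\le N$ is followed by a regeneration time within $R$ steps.

\begin{lemma}\label{lem:regularpath}
$\prob(\A^c)=N^{-\xi(1)}$.
\end{lemma}

\begin{proof}
The sequence $Y_k=X_{\tau_k}-\tau_kv$, $k\ge1$, has centered i.i.d.\ increments with all moments. By the Marcinkiewicz--Zygmund inequality and a union bound, outside an event of probability $N^{-\xi(1)}$ we have $|Y_l-Y_k|\le\frac R2\sqrt{l-k}$ and $\tau_k-\tau_{k-1}\le R/8$ for all $1\le k\le l\le N+1$. Given $i<j\leq N$, let $\tau_k$ and $\tau_l$ be the first regeneration times after $i$ and $j$. Then $l-k\le j-i$, and since $|v|\le1$, the left side of \eqref{eq:R2} is at most $|Y_l-Y_k|+R/2$.
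\end{proof}

A few explicit regeneration pieces will be useful. Let
\[
\Gamma=\{(1,e_1),\,(3,e_1)\}\cup\{(2,e_1+e_j):2\le j\le d\}.
\]
The step sequences $(e_1)$, $(e_2,-e_2,e_1)$ and $(e_j,e_1)$ show that
\begin{equation}\label{eq:atoms}
P_\omega(D,\ \tau_1=s,\ X_{\tau_1}=b)\ge\kappa^3\beta_b\qquad\text{for }(s,b)\in\Gamma.
\end{equation}
The lattice $\Lambda$ is generated by $(1,e_1)$ together with
\begin{equation}\label{eq:generate}
(1,e_j)=(2,e_1+e_j)-(1,e_1)\quad(2\le j\le d),\qquad (2,0)=(3,e_1)-(1,e_1).
\end{equation}
We end the section by showing that the annealed kernel varies slowly along typical paths.

\begin{lemma}\label{lem:annealed}
Let $(m,w)\in\Lambda$ satisfy $0\le m\le N/2$ and $|w-mv|\le R\sqrt m$. Then for all $x$,
\[
|\bar p_N(x+w)-\bar p_{N-m}(x)|\le CR^2N^{-(d+1)/2}\sqrt m .
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $\mu$ be the law of $(\tau_1,X_{\tau_1})$ under $\hprob$. Its atoms include $\Gamma$, and also $(4,2e_1)$ because of the steps $(e_1,-e_1,e_1,e_1)$. By \eqref{eq:generate}, the differences of atoms generate $\Lambda$. The characteristic function of $\mu$ on the torus dual to $\Lambda$ is therefore at most $e^{-c|\theta|^2}$ in modulus \cite[\S7]{Sp}. Fourier inversion gives, for $e\in\mathcal E_d$,
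\[
|\mu^{*k}(t+1,x+e)-\mu^{*k}(t,x)|\le C\int_{\R^{d+1}}|\theta|e^{-ck|\theta|^2}d\theta\le Ck^{-(d+2)/2}.
\]
Put $\hat p_n(x)=\hprob(X_n=x)$ and $\psi(t,x)=\hprob(\tau_1>t,X_t=x)$ for $t\geq0$. Then $\psi$ has total mass $\hE\tau_1$, and
\[
\hat p_n(x)=\sum_{k\ge0}\hprob(\tau_k\le n<\tau_{k+1},X_n=x)=\sum_{k\ge0}(\mu^{*k}*\psi)(n,x).
\]
Let $N/4\le n\le N$. By the moment inequality used above, the terms with $|k-n/\hE\tau_1|>R\sqrt N$ contribute $N^{-\xi(1)}$ to both $\hat p_n$ and $\hat p_{n+1}$. Summing over the other $k$, we get $|\hat p_{n+1}(x+e)-\hat p_n(x)|\le CRN^{-(d+1)/2}$. Hence, if $n,n'\in[N/4,N]$ and $(n-n',x-x')\in\Lambda$,
\begin{equation}\label{eq:hatp}
|\hat p_n(x)-\hat p_{n'}(x')|\le CRN^{-(d+1)/2}\big(|n-n'|+|x-x'|\big).
\end{equation}

Now let $\tau$ be the first regeneration time after $m$. On a regular path, $\tau-m\le R$ and $|X_\tau-w|\le3R\sqrt m$. Given such a value of $(\tau,X_\tau)$, the event $X_N=x+w$ has probability $\hat p_{N-\tau}(x+w-X_\tau)$ by Lemma \ref{lem:restart}(b). So \eqref{eq:hatp} gives
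\[
|\bar p_N(x+w)-\hat p_{N-m}(x)|\le CR^2N^{-(d+1)/2}\sqrt m.
\]
The same argument with $\tau_1$ in place of $\tau$ gives $|\bar p_{N-m}(x)-\hat p_{N-m}(x)|\le CR^2N^{-(d+1)/2}$.
\end{proof}

\section{Intersections of random walks}\label{sec:inter}

Let $X$ and $X'$ be independent walks in the same environment, with hitting times $T_k$ and $T_k'$. We write $\mathbf P^{x,x'}=E[P^x_\omega\otimes P^{x'}_\omega]$ for their averaged law. Put $\pi_k(x)=P_\omega(X_{T_k}=x)$ and
\[
u_k=E\sum_x\pi_k(x)^2=\mathbf P^{0,0}\big(X_{T_k}=X'_{T'_k}\big).
\]

\begin{proposition}\label{prop:inter}
$\sum_{k=0}^Nu_k\lesssim N^{1/2}$.
\end{proposition}

We deduce this from a lower bound on the probability that the two walks separate.

\begin{lemma}\label{lem:separate}
There is $c_2\in(0,1)$ such that the following holds for every integer $\lambda\ge2$ and all integers $r\ge r_0(\lambda)$. Let $x,x'$ be on level $0$ with $\langle x'-x,e_2\rangle\ge r$, and stop each walk when it reaches level $k=(\lambda r)^2$. With $\mathbf P^{x,x'}$-probability at least $c_2/\lambda$, the stopped paths are disjoint, stay on non-negative levels, and satisfy $\langle X'_{T'_k}-X_{T_k},e_2\rangle\ge\lambda r$.
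\end{lemma}

\begin{proof}
Disjoint paths use disjoint parts of the environment. The probability in question is thus the same for two independent annealed walks. At the cost of a factor $\prob(D)^2$, we condition both on $D$. Consider
\[
W_r(t)=\frac1{\lambda r}\Big\langle\big(X'_{T'_{\lfloor kt\rfloor}}-x'\big)-\big(X_{T_{\lfloor kt\rfloor}}-x\big),e_2\Big\rangle,\qquad0\le t\le1,
\]
whose law does not depend on $x,x'$.

Let $\zeta(y)=\langle y,e_2\rangle-\ell(y)\langle v,e_2\rangle/\ell(v)$. Under $\hprob$, the sequence $\zeta(X_{\tau_j})$ is a centered random walk whose variance is finite, and positive by \eqref{eq:atoms}. The levels $\ell(X_{\tau_j})$ obey the law of large numbers, and the longest of the first $k+1$ regeneration intervals is $o(r)$ in probability. By Donsker's theorem, $W_r$ converges as $r\to\infty$ to a Brownian motion $W$ with a positive variance that does not depend on $\lambda$. The reflection principle gives
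\[
\Pr\Big(\min_{[0,1]}W>-\frac1{2\lambda},\ W(1)>1\Big)=\Pr\Big(1<W(1)<1+\frac1\lambda\Big)\ge\frac c\lambda .
\]
So for large $r$, with probability at least $c/(2\lambda)$, the process $W_r$ satisfies these two inequalities and the first $k+1$ regeneration intervals of both walks have length at most $r/4$. On this event the walks enter each level $j\le k$ more than $r/2$ apart. All visits of a walk to level $j$ lie in one regeneration interval, hence within distance $r/4$ of its entrance point. The stopped paths are therefore disjoint, and $W_r(1)>1$ gives the final separation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inter}]
Let $G$ be the event that neither walk goes below level $0$ before it reaches level $N$, and that $X_{T_j}\ne X'_{T'_j}$ for $1\le j\le N$. For $0\le k\le N$, let $G_k$ be the event that $X_{T_k}=X'_{T'_k}$ and that the two walks, restarted from this point and translated to the origin, realize $G$. Before the restart they use only the levels below $k$, and $G$ then uses only the other levels. Hence $\mathbf P^{0,0}(G_k)=u_k\mathbf P^{0,0}(G)$. On $G_k$, the last level up to $N$ that the walks enter at the same site is $k$. The events $G_k$ are thus disjoint, and
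\[
\sum_{k=0}^Nu_k\le\frac1{\mathbf P^{0,0}(G)}.
\]

To produce $G$, let $X$ make one step $e_1$, and let $X'$ make $r_0=r_0(\lambda)$ steps $e_2$ followed by one step $e_1$. Then apply Lemma \ref{lem:separate} successively with $r=r_0,r_0\lambda,\dots,r_0\lambda^{j-1}$, where $j=\lceil\log N/(2\log\lambda)\rceil$. This takes the walks beyond level $N$. The stages use disjoint sets of levels, so
\[
\mathbf P^{0,0}(G)\ge\kappa^{r_0+2}(c_2/\lambda)^j\ge c(\lambda)\,N^{-\frac12-\frac{\log(1/c_2)}{2\log\lambda}}.
\]
Since $\lambda$ is arbitrary, the proposition follows.
\end{proof}

The intersection bound enters the rest of the paper only through the next estimate.

\begin{proposition}\label{prop:variance}
If $n\le N$ and $|\phi(x)-\phi(y)|\le|x-y|$ for all $x,y\in\Z^d$, then
\[
\operatorname{Var}_P\big(E_\omega\phi(X_n)\big)\lesssim N^{1/2},
\]
uniformly in $n$ and $\phi$.
\end{proposition}

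\begin{proof}
List the sites of $B(0,n)$ as $z_1,z_2,\dots$ in order of non-decreasing level, and let $\mathcal F_i$ be generated by the environment at the first $i$ of them. The variance of $F=E_\omega\phi(X_n)$ is $\sum_iEd_i^2$, where $d_i=E[F\mid\mathcal F_i]-E[F\mid\mathcal F_{i-1}]$.

Fix $z=z_i$, let $S$ be the hitting time of $z$, and put $g(s)=\hE\phi(z+X_s)$. The function
\[
F'=E_\omega[\phi(X_n);S>n]+E_\omega[g(n-S);S\le n]
\]
does not depend on $\omega(z,\cdot)$. Subtracting it from $F$ does not change $d_i$, so $Ed_i^2\le EV^2$ with
\[
V=E[F-F'\mid\mathcal F_i]=\E\big[(\phi(X_n)-g(n-S))\1_{\{S\le n\}}\mid\mathcal F_i\big].
\]
Let $\tau$ be the first regeneration time after $S\wedge n$, and let $\widehat X_s=X_{\tau+s}-X_\tau$. On $\{S\le n\}$, the sites $z_1,\dots,z_i$ lie below level $\ell(X_\tau)$. By Lemma \ref{lem:restart}(b), we may replace $g(n-S)$ by $\phi(z+\widehat X_{n-S})$ in the last display. The distance between $X_n$ and $z+\widehat X_{n-S}$ is at most $2n$, and it is also at most
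\[
|X_n-X_{n+\tau-S}|+|X_\tau-X_S|\le2(\tau-S).
\]

Let $k=\max(\ell(z),0)$. If $S\le n$, there is no regeneration time in $(T_k,S]$. On a regular path we then have both $\tau-S\le R$ and $X_{T_k}\in B(z,R)$. Therefore
\[
|V|\le E\big[2R\,\pi_k(B(z,R))+2NP_\omega(\A^c)\mid\mathcal F_i\big].
\]
By the Jensen and Cauchy--Schwarz inequalities,
\[
Ed_i^2\le CR^{d+2}\,E\sum_{x\in B(z,R)}\pi_k(x)^2+N^{-\xi(1)}.
\]
Each pair $(k,x)$ occurs for at most $CR^d$ sites $z$. The variance is thus at most $CR^{2d+2}\sum_{k\le N}u_k+N^{-\xi(1)}$, and Proposition \ref{prop:inter} applies.
\end{proof}

\section{Quenched heat kernel estimates}\label{sec:heat}

In this section we show that the quenched law depends only weakly on the starting point.

\begin{proposition}\label{prop:regular}
Uniformly in even $y\in\Z^d$,
\[
E\norm{\delta_0\Pi^N-\delta_y\Pi^N}\lesssim|y|\,N^{-1/2}.
\]
\end{proposition}

We first prove a weighted version for the conditioned laws $K^z_m=P^z_\omega(X_m\in\cdot\mid D)$.

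\begin{lemma}\label{lem:entropy}
For $(s,b)\in\Gamma$,
\[
\sum_{m=3}^{2N}E\Big[\beta_b\norm{K^0_m-K^b_{m-s}}^2\Big]\le C\log N .
\]
\end{lemma}

\begin{proof}
We work under $\hprob$ and write $H$ for Shannon entropy. Given $\omega$, the law of $X_m$ is $K^0_m$. Put $h(m)=H(X_m\mid\omega)=\hE H(K^0_m)$ for $m\geq1$, and $h(m)=0$ for $m\le0$. Then $0\le h(m)\le C\log N$ for $m\le2N$.

Let $Z=(\tau_1,X_{\tau_1})$. Given $\omega$ and $Z=(t,z)$ with $t\le m$, the law of $X_m$ is $K^z_{m-t}$ by Lemma \ref{lem:restart}(a). Its entropy depends only on the restriction of $\sigma_z\omega$ to the non-negative levels. So Lemma \ref{lem:restart}(b) gives $H(X_m\mid\omega,Z)\ge\hE h(m-\tau_1)$. The mutual informations $I_m=H(X_m\mid\omega)-H(X_m\mid\omega,Z)$ therefore satisfy
\[
\sum_{m=1}^{2N}I_m\le\hE\sum_{m=1}^{2N}\big(h(m)-h(m-\tau_1)\big)\le\hE\tau_1\cdot\max_{m\le2N}h(m)\le C\log N.
\]
On the other hand, $I_m$ is the mean relative entropy of the law of $X_m$ given $(\omega,Z)$ with respect to $K^0_m$. We apply Pinsker's inequality and keep only the event $Z=(s,b)$. By \eqref{eq:atoms}, for $m\ge3$,
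\[
I_m\ge\frac{\kappa^3}2\,E\Big[\beta_b\norm{K^0_m-K^b_{m-s}}^2\Big].\qedhere
\]
\end{proof}

To remove the weight $\beta_b$, we find a box ahead of the walk in which it is not too small. Put $J=\lceil1/\epsilon\rceil$ and $q=\lceil(3d+1)c_1^{-1}\log R\rceil$, so that $\kappa^{-q}\lesssim1$ in the sense that it is bounded by a constant times a fixed power of $R$. For $1\le i\le J$, let
\[
U_i=\{z\in\Z^d:\ 4iR\le\ell(z)\le4iR+R+1,\ \norm z_\infty\le R^3\}.
\]
We call $U_i$ \emph{good} if $\beta_z\ge\kappa^q/2$ for all $z\in U_i$.

\begin{lemma}\label{lem:good}
With probability at least $1-C/N$, one of $U_1,\dots,U_J$ is good.
\end{lemma}

\begin{proof}
Start the walk at $z+qe_1$. Let $b_z$ be the quenched probability that it hits level $\ell(z)-1$ before level $\ell(z)+2R$. Let $b'_z$ be the quenched probability that it hits both levels in the opposite order. By \eqref{eq:force}, $\beta_z<\kappa^q/2$ implies that $b_z>1/4$ or $b_z'>1/4$.

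Since $q\le R$ for large $N$, we have $Eb'_z\le\prob(\tau_1>R)=N^{-\xi(1)}$. So we may discard the event that $b_z'>1/4$ somewhere in the boxes. By Theorem \ref{thm:regen}(iii), $Eb_z\le CR^{-3d-1}$. Hence the event that $b_z>1/4$ for some $z\in U_i$ has probability at most $C/R$. It depends only on the levels in $[4iR,4iR+3R]$, so these $J$ events are independent. They all occur with probability at most $(C/R)^J\le C'/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
By the triangle inequality and translation invariance, we may assume $|y|=2$. A \emph{link} is a pair $\{(t,z),(t+s,z+b)\}$ with $(s,b)\in\Gamma$, $|t|\le4dR^3$ and $\norm z_\infty\le R^3$. For $N/2\le m\le N$, put
\[
\Sigma_m=\sum_{\text{links}}\beta_{z+b}^{1/2}\norm{K^z_{m-t}-K^{z+b}_{m-t-s}}.
\]
There are at most $CR^{3d+3}$ links. We average over $m$, and use translation invariance, the Cauchy--Schwarz inequality and Lemma \ref{lem:entropy}. This yields a deterministic $m\in[N/2,N]$ with
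\begin{equation}\label{eq:sigma}
E\Sigma_m\le CR^{3d+3}\sqrt{\log N/N}.
\end{equation}

Fix an environment in which some $U_i$ is good, and let
\[
V_i=\{(t,z)\in\Lambda:\ 0\le t\le R^3,\ z\in U_i,\ z+e_1\in U_i\}.
\]
Any two points of $V_i$ are joined by a chain of distinct links whose sites lie in $U_i$. Indeed, first match the spatial coordinates by increments $\pm(1,e_j)$, and then match the times by increments $\pm(2,0)$. By \eqref{eq:generate}, each increment is one link, or two links through a site one level higher. Finally, erase loops. Since $U_i$ is good, it follows that
\begin{equation}\label{eq:diam}
\norm{K^z_{m-t}-K^{z'}_{m-t'}}\le(2\kappa^{-q})^{1/2}\,\Sigma_m\qquad\text{for all }(t,z),(t',z')\in V_i.
\end{equation}

Start the walk at $x\in\{0,y\}$, and let $\tau$ be the first regeneration time after $T_{4iR}$. Each regeneration gains at least one level. On a regular path we thus have $T_{4iR}\le(4JR+2)R$ and $\tau\le T_{4iR}+R$, so $(\tau,X_\tau)\in V_i$ for large $N$. By Lemma \ref{lem:restart}(a), $\delta_x\Pi^m$ is within $2P^x_\omega(\A^c)$ of a convex combination of the measures $K^z_{m-t}$, $(t,z)\in V_i$. Since $\Pi$ is a contraction, \eqref{eq:diam} gives
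\[
\norm{\delta_0\Pi^N-\delta_y\Pi^N}\le\norm{\delta_0\Pi^m-\delta_y\Pi^m}\le(2\kappa^{-q})^{1/2}\,\Sigma_m+2P^0_\omega(\A^c)+2P^y_\omega(\A^c).
\]
If no box is good, we bound the left side by $2$. Now take expectations and use \eqref{eq:sigma} and Lemmas \ref{lem:regularpath} and \ref{lem:good}.
\end{proof}

We also need the same estimate around the current position of the walk. It carries over because the environment ahead of the walk is nearly fresh, which is the reason for equivalence on half-spaces in \cite{RA}.

\begin{lemma}\label{lem:particle}
Uniformly in $N/2\le n\le N$, $1\le m\le N$ and even $y$ with $\ell(y)\ge0$,
\[
\E\norm{\delta_{X_n}\Pi^m-\delta_{X_n+y}\Pi^m}\lesssim|y|\,m^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $y\ne0$. The left side is $\E F(\overline\omega_n)$, where $F(\omega)=\norm{\delta_0\Pi^m-\delta_y\Pi^m}$. Let $\widetilde\Pi$ be the transition matrix of the walk killed on reaching level $-R-1$, and put
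\[
\rho=P^0_\omega(T_{-R-1}<\infty)+P^y_\omega(T_{-R-1}<\infty),\qquad G=\big\lVert\delta_0\widetilde\Pi^m-\delta_y\widetilde\Pi^m\big\rVert+\rho .
\]
Then $F\le G\le F+2\rho$, and $G$ depends only on the levels $\ge-R$. By Proposition \ref{prop:regular} and Theorem \ref{thm:regen}(iii), $EG\lesssim|y|m^{-1/2}$.

On a regular path, $k=\ell(X_n)-R\ge\lfloor n/R\rfloor-R\ge0$. The regeneration times in $(T_k,n]$ lie on distinct levels in $(k,k+R]$, so $n-T_k\le(R+1)R\le2R^2$. Hence
\[
G(\overline\omega_n)\1_\A\le\sum_{k\ge0}\1_{\{n-2R^2\le T_k\le n\}}\sum_{\substack{\ell(w)=R\\|w|\le2R^2}}G\big(\sigma_{X_{T_k}+w}\,\omega\big).
\]
The quenched law of $(T_k,X_{T_k})$ depends only on the levels below $k$. For $x$ on level $k$, the value $G(\sigma_{x+w}\omega)$ depends only on the other levels. Moreover, at most $2R^2+1$ of the times $T_k$ lie in $[n-2R^2,n]$. Taking expectations, we get $\E F(\overline\omega_n)\le CR^{2d}EG+2\prob(\A^c)$.
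\end{proof}

\section{The invariant measure and the local limit theorem}\label{sec:main}

As in \cite{BS,Pe}, we approximate $dQ/dP$ by
\[
f_m(\omega)=\sum_{z\in\Z^d}\Pi^m(z,0).
\]
For $g\in L^1(P)$, put $\mathcal R^*g(\omega)=\sum_{e}\omega(-e,e)\,g(\sigma_{-e}\omega)$. By translation invariance, one step of the chain $\overline\omega_n$ maps $g\,dP$ to $\mathcal R^*g\,dP$. Since $f_0=1$ and $f_{m+1}=\mathcal R^*f_m$, the annealed law of $\overline\omega_m$ is $f_m\,dP$. We fix $a=1/(4d+6)$.

\begin{proposition}\label{prop:key}
Uniformly in $N^{1-a}\le m\le3N^{1-a}$,
\[
E\sum_{x\in\Z^d}\big|p_N(x)-\bar p_N(x)f_m(\sigma_x\omega)\big|\lesssim N^{-a/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:key}]
\emph{Existence.} Let $m$ be large and $m\le m'\le2m$. If $N$ is the largest integer with $N^{1-a}\le m$, then the proposition applies to both $m$ and $m'$. By translation invariance,
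\[
E|f_m-f_{m'}|=E\sum_x\bar p_N(x)\,|f_m(\sigma_x\omega)-f_{m'}(\sigma_x\omega)|\le CN^{-a/3}\le Cm^{-a/3}.
\]
Summing over dyadic scales, we see that $f_m$ converges in $L^1(P)$ to a probability density $f$, with
\begin{equation}\label{eq:rate}
E|f-f_m|\le Cm^{-a/3}.
\end{equation}
Since $\mathcal R^*$ is a contraction of $L^1(P)$, we have $\mathcal R^*f=f$. So $dQ=f\,dP$ is invariant, and \eqref{eq:rate} is the claimed rate in total variation.

\emph{Equivalence and uniqueness.} This part goes back to Kozlov \cite{Ko}. If $g\ge0$ and $\mathcal R^*g=g$, then $g\ge\kappa\,g\circ\sigma_e$ for all $e\in\mathcal E_d$. The set $\{g=0\}$ is then shift invariant, so by ergodicity of $P$ either $g=0$ or $g>0$ almost surely. In particular $Q$ is equivalent to $P$. If $f'$ is another invariant probability density, then $g=(f-f')_+$ satisfies $\mathcal R^*g\ge g$. Both sides have the same integral, so they are equal. As $E(f-f')=0$, we cannot have $g>0$ almost surely. Hence $g=0$ and $f=f'$.

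\emph{Convergence along a subsequence.} Proposition \ref{prop:key} and \eqref{eq:rate} with $m=\lceil N^{1-a}\rceil$ give $E\Delta_N\le CN^{-a/4}$. For the integers $n_j=j^{8/a}$ this reads $E\Delta_{n_j}\le Cj^{-2}$. Fix $\epsilon=a/(100(d+2))$ and write $f_\omega(x)=f(\sigma_x\omega)$. For $P$-almost every $\omega$ we have $f_\omega\Pi=f_\omega$, and:
\begin{enumerate}
\item[(1)] $\Delta_{n_j}\le j^{-1/2}$ for all large $j$;
\item[(2)] $P^z_\omega(\A_N^c)\le N^{-d-1}$ for all large $N$ and all $|z|\le2N$;
\item[(3)] $\sum_{|z|\le r}f_\omega(z)\le C_\omega r^d$ for all $r\ge1$.
\end{enumerate}
The first two statements follow from Markov's inequality and the Borel--Cantelli lemma, using Lemma \ref{lem:regularpath} for (2). The third follows from the ergodic theorem for the shifts of $\Z^d$.

\emph{Filling the gaps.} Fix such an $\omega$. Let $n=n_j\le N<n_{j+1}$ with $j$ large, and put $m=N-n\le CN/j$. Since $\Pi$ is a contraction and $f_\omega\Pi=f_\omega$,
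\begin{align*}
\Delta_N&\le\norm{(p_n-\bar p_nf_\omega)\Pi^m}+\norm{(\bar p_nf_\omega)\Pi^m-\bar p_Nf_\omega}\\
&\le\Delta_n+\sum_{x,y}f_\omega(x)\Pi^m(x,y)\,|\bar p_n(x)-\bar p_N(y)|\\
&=\Delta_n+\sum_zf_\omega(z)\,E^z_\omega\big|\bar p_n(X_n)-\bar p_N(X_N)\big|.
\end{align*}
Only sites with $|z|\le2N$ contribute to the last sum. By (2) and (3), the paths that are not regular contribute at most $CC_\omega/N$. A regular path with $|z|>2R\sqrt N$ has $|X_n-nv|>R\sqrt N$ and $|X_N-Nv|>R\sqrt N$. Both $\bar p_n(X_n)$ and $\bar p_N(X_N)$ are then at most $\prob(\A^c)$, so these paths contribute $C_\omega N^{-\xi(1)}$. For a regular path with $|z|\le2R\sqrt N$, we apply Lemma \ref{lem:annealed} with $w=X_N-X_n$. By (3), these paths contribute at most
\[
C_\omega(2R\sqrt N)^d\cdot CR^2N^{-(d+1)/2}\sqrt m\le CC_\omega R^{d+2}j^{-1/2}.
\]
Since $j\ge cN^{a/8}$, we conclude from (1) that $\Delta_N=O(R^{d+2}N^{-a/16})=O(N^{-a/20})$. The theorem follows with $\delta=a/20$.
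\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $n=N-m$ and $L=\lceil N^{1/2-a}\rceil$. Let $\phi(y)=(L-|y-Le_1|)_+$, and let $\chi$ be the probability measure on even sites that is proportional to $\phi$. Its normalizing constant $Z_L$ is at least $cL^{d+1}$, and it is supported on sites with $\ell(y)\ge0$ and $|y|\le2L$. We write
\[
p_N-\bar p_n\Pi^m=(p_n-p_n*\chi)\Pi^m+\big((p_n-\bar p_n)*\chi\big)\Pi^m+(\bar p_n*\chi-\bar p_n)\Pi^m.
\]
By Lemma \ref{lem:particle}, the mean norm of the first term is at most
\[
\sum_y\chi(y)\,\E\norm{\delta_{X_n}\Pi^m-\delta_{X_n+y}\Pi^m}\lesssim Lm^{-1/2}\le CN^{-a/2}.
\]
The third term obeys the same bound, by Proposition \ref{prop:regular} and translation invariance.

The norm of the second term is at most $\norm{(p_n-\bar p_n)*\chi}$. If $(n,w)\in\Lambda$, then $(p_n*\chi)(w)=Z_L^{-1}E_\omega\phi(w-X_n)$, and otherwise $(p_n*\chi)(w)=0$. As $\phi$ is $1$-Lipschitz, Proposition \ref{prop:variance} gives
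\[
E\big|\big((p_n-\bar p_n)*\chi\big)(w)\big|\lesssim L^{-d-1}N^{1/4}.
\]
The sites with $|w-nv|>R\sqrt N+2L$ contribute at most $2\prob(\A^c)$ in total, and there are at most $CR^dN^{d/2}$ other sites. By the choice of $a$,
\[
E\norm{(p_n-\bar p_n)*\chi}\lesssim N^{d/2+1/4}L^{-d-1}\le N^{-1/4+a(d+1)}=N^{-a/2}.
\]
We have shown that $E\norm{p_N-\bar p_n\Pi^m}\lesssim N^{-a/2}$.

Finally, $f_m(\sigma_y\omega)=\sum_x\Pi^m(x,y)$ and $E\,\Pi^m(x,x+w)=\bar p_m(w)$, so
\[
E\sum_y\big|(\bar p_n\Pi^m)(y)-\bar p_N(y)f_m(\sigma_y\omega)\big|\le\sum_w\bar p_m(w)\sum_x|\bar p_n(x)-\bar p_N(x+w)|.
\]
The terms with $|w-mv|>R\sqrt m$ or $|x-nv|>2R\sqrt N$ contribute at most $4\prob(\A^c)$. By Lemma \ref{lem:annealed}, the others contribute at most $CR^{d+2}\sqrt{m/N}\lesssim N^{-a/2}$.
\end{proof}

\end{document}
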